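\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks]{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\mA}{\mathcal A}
\newcommand{\eps}{\varepsilon}
\newcommand{\hp}{\mathrm{h_{pol}}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{pte}{Property}[section]
\theoremstyle{definition}
\newtheorem{Def}{Definition}[section]

\title{A short proof of the entropic characterization\\ of flat two-tori}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{small}
\noindent\textbf{Abstract.}
Bernard and Labrousse proved that a Riemannian two-torus is flat as soon as its geodesic flow has polynomial entropy less than two. We reduce this statement to Hopf's theorem by means of the triangle inequality and a counting argument.

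\medskip
\noindent\textbf{R\'esum\'e.}
Bernard et Labrousse ont montr\'e qu'un tore riemannien de dimension deux est plat d\`es que son flot g\'eod\'esique a une entropie polynomiale strictement inf\'erieure \`a deux. Nous ramenons cet \'enonc\'e au th\'eor\`eme de Hopf \`a l'aide de l'in\'egalit\'e triangulaire et d'un d\'enombrement.

\tableofcontents
\end{small}

\section{Introduction}

Topological entropy cannot tell a flat torus from a torus of revolution, since it vanishes for both. The polynomial entropy of Marco \cite{Marco} can: it takes the value one in the first case and two in the second, see \cite{La,LM}. After a local result of Labrousse \cite{Lb}, Bernard and Labrousse \cite{BL} showed that this invariant singles out the flat metrics among all metrics on $\T^2=\R^2/\Z^2$.

\begin{thm}[Bernard--Labrousse]\label{main}
Let $g$ be a $C^2$ Riemannian metric on $\T^2$ whose geodesic flow on the unit tangent bundle satisfies $\hp<2$. Then $(\T^2,g)$ is isometric to a flat torus, and $\hp=1$.
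\end{thm}

The proof in \cite{BL} describes the faces of Mather's $\alpha$ function, treating rational and irrational directions separately. It then produces heteroclinic orbits and counts nearby periodic orbits on a Poincar\'e section. It relies on $C^{1,1}$ subsolutions, on the semi-continuity of the Aubry set, on the rotation theory of torus flows, and on a sharp form of Sard's theorem.

The proof given here uses none of these tools. Apart from basic facts about geodesics, its only input is the theorem with which \cite{BL} also concludes.

\medskip\noindent
\textbf{Hopf's theorem} \cite{Hopf}. \emph{A two-torus with a $C^2$ Riemannian metric without conjugate points is isometric to a flat torus.}
\medskip

We fix a point of the torus and compare the lengths of the loops at this point with linear functions of their homology classes. If every normalized linear function comes arbitrarily close to the length on some nontrivial loop, then all geodesics issued from the point are minimizing in the universal cover (Section \ref{secmin}). Otherwise there are geodesic loops of every approximate length which pass near the point only a bounded number of times (Section \ref{secbound}). Such loops force $\hp\geq2$ (Section \ref{secent}). Section \ref{secton}, which is not needed for Theorem \ref{main}, shows that the same method gives the second theorem of \cite{BL}, on Tonelli Hamiltonians.

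Several ideas are borrowed. Getting $N^2$ orbits from $N$ time shifts of $N$ orbits is the mechanism of \cite{Marco,LM,BL}, and Hauseux and Le Roux \cite{HL} compute polynomial entropies from visit times. Bangert and Gutkin \cite{BG} use long homotopically minimizing geodesics with fixed endpoints to show that non-flat tori are insecure; they control them with Morse--Hedlund theory. Proposition \ref{pole} is a one-point relative of results of Innami \cite{Innami}, Bangert \cite{Bangert}, and Massart and Sorrentino \cite{MS}. The definitions of Section \ref{secmin} are elementary versions of notions due to Mather, Ma\~n\'e and Fathi \cite{Mather,CI,Fathi}, see also \cite{BI}. In their language, $\delta(c)=0$ says that the base point lies in the projected Aubry set, the set $Z$ consists of semi-static rays, and our corner argument is the usual proof of the graph property. The simplification comes from splitting the cases at a single point and counting visits to that point, so that no invariant set has to be described.

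\section{Polynomial entropy and loops}\label{secent}

Let $\phi$ be a continuous flow on a compact metric space $(X,\varrho)$. A \emph{$(T,\eps)$-ball} is a ball of radius $\eps$ for the distance $\max_{0\leq t\leq T}\varrho(\phi^tz,\phi^tz')$. Let $G_T(\eps)$ be the least number of such balls needed to cover $X$.

\begin{Def}
The \emph{polynomial entropy} of $\phi$ is
\[
\hp=\lim_{\eps\to0}\limsup_{T\to\infty}\frac{\log G_T(\eps)}{\log T}.
\]
\end{Def}

By uniform continuity, it is invariant under topological conjugacy. Throughout, $|\cdot|$ is the Euclidean norm.

\begin{lem}[\cite{La}]\label{flat}
The geodesic flow of a flat two-torus has $\hp=1$.
\end{lem}

\begin{proof}
The flow is $(x,v)\mapsto(x+tv,v)$ on $\R^2/\Lambda\times S^1$. Taking an $\eps/3$-net in $x$ and an $\eps/(3T)$-net in $v$, we get $G_T(\eps)=O(T)$. Conversely, let $3\eps$ be less than $1$ and less than the injectivity radius. If $|v-v'|\geq1/T$, the orbits of $(0,v)$ and $(0,v')$ have footpoints at distance $3\eps$ at the time $3\eps/|v-v'|\leq T$. Hence $G_T(\eps)\geq\lfloor T\rfloor$.
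\end{proof}

Suppose now that a continuous map $\pi:X\to\T^2$ is given. A \emph{trajectory} is a continuous lift $\R\to\R^2$ of a curve $t\mapsto\pi(\phi^tz)$. Our lower bounds come from the following criterion.

\begin{prop}\label{count}
Let $A,m\geq1$ and $0<r<1/2$. Assume that for each $n\geq1$ we have a trajectory $\gamma_n$ and a time $T_n\in[n,An]$ such that:
\begin{enumerate}
\item[(i)] $\gamma_n(0)=0$, and the points $k_n=\gamma_n(T_n)$ are pairwise distinct elements of $\Z^2$;
\item[(ii)] $|\gamma_n(t)-\gamma_n(t')|>2r$ whenever $t,t'\in[0,T_n]$ and $|t-t'|\geq1$;
\item[(iii)] at most $m$ points of $\Z^2$ are within Euclidean distance $r$ of $\gamma_n([0,T_n])$.
\end{enumerate}
Then $\hp\geq2$.
\end{prop}

\begin{proof}
Let $z_n\in X$ be an initial condition of $\gamma_n$. Choose $\eps$ so that $\pi$ maps $2\eps$-close points to $r$-close points. Given an integer $N\geq1$, put $T=(2A+1)N$ and consider the $N^2$ pairs of integers $(s,n)$ with
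\[
1\leq s\leq N<n\leq2N.
\]
Fix a $(T,\eps)$-ball, and let $E$ be the set of pairs for which it contains $\phi^{-s}z_n$. We prove that $\#E\leq m^2$. This gives $G_T(\eps)\geq N^2/m^2$, hence the result. For $(s,n)$ and $(s',n')$ in $E$,
\begin{equation}\label{close}
\gamma_n(t-s)-\gamma_{n'}(t-s')\ \text{ is within $r$ of $\Z^2$ for all }t\in[0,T].
\end{equation}

Take $(s,n)\in E$ with $s$ minimal. For each $(s',n')\in E$ we have $s'-s\in[0,T_n]$, and \eqref{close} at $t=s'$ shows that $\gamma_n(s'-s)$ is within $r$ of a lattice point. By (ii), different values of $s'$ give different lattice points. By (iii), at most $m$ values of $s'$ occur in $E$.

Now let $s$ be any of these values, and take $(s,n)\in E$ with $T_n$ maximal. For each $(s,n')\in E$, the curve $\gamma_n-\gamma_{n'}$ starts at $0$ and stays within $r$ of $\Z^2$ on $[0,T-s]\supset[0,T_{n'}]$. Since $r<1/2$, it stays within $r$ of $0$. In particular $|\gamma_n(T_{n'})-k_{n'}|\leq r$. By (i) and (iii), at most $m$ values of $n'$ occur with this $s$.
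\end{proof}

\section{Minimizing geodesics}\label{secmin}

\subsection{Some definitions}

We lift $g$ to $\R^2$ and call $d$ the associated distance. It is invariant under integer translations, and there is a constant $K\geq1$ such that
\[
K^{-1}|x-y|\leq d(x,y)\leq K|x-y|.
\]
Geodesics have unit speed, and a \emph{segment} is a geodesic arc which realizes the distance between its endpoints. Any two points are joined by a segment, and a broken geodesic with a corner is never minimizing. Let $S$ be the circle of $g$-unit vectors at $0$, and let $\gamma_v$ be the geodesic with initial velocity $v\in S$.

For $k\in\Z^2$, put $\ell(k)=d(0,k)$. This function is even and subadditive. The formula
\[
\|c\|=\sup_{k\in\Z^2\setminus\{0\}}\frac{c(k)}{\ell(k)}
\]
defines a norm on the plane of linear forms $c:\R^2\to\R$. We call $\Gamma$ its unit circle. For $c\in\Gamma$ we have $c\leq\ell$ on $\Z^2$, and we set
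\[
\delta(c)=\inf_{k\in\Z^2\setminus\{0\}}\big(\ell(k)-c(k)\big)\geq0.
\]

\subsection{The two cases, proof of the main statement}

\begin{prop}\label{pole}
If $\delta(c)=0$ for all $c\in\Gamma$, then every geodesic $\gamma_v$, $v\in S$, is minimizing on $[0,\infty)$.
\end{prop}

\begin{prop}\label{gap}
If $\delta(c)>0$ for some $c\in\Gamma$, then the geodesic flow has $\hp\geq2$.
\end{prop}

Theorem \ref{main} follows from these two statements. Indeed, if $\hp<2$, they show that all geodesics issued from the origin are minimizing. Any point can be chosen as the origin, so all geodesics of $\R^2$ are minimizing. Since a geodesic does not minimize beyond a conjugate point, there are no conjugate points. The torus is flat by Hopf's theorem, and $\hp=1$ by Lemma \ref{flat}.

\subsection{Rays from the origin}

We prove Proposition \ref{pole}. Let $Z$ be the set of pairs $(c,v)\in\Gamma\times S$ such that
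\begin{equation}\label{ray}
d(k,\gamma_v(t))\geq t-c(k)\qquad\text{for all }k\in\Z^2,\ t\geq0.
\end{equation}
This set is compact. Taking $k=0$, we see that $\gamma_v$ is minimizing on $[0,\infty)$ when $(c,v)\in Z$. So we have to show that $Z$ projects onto $S$.

\begin{lem}\label{odd}
If $\delta$ vanishes on $\Gamma$, then $Z$ is the graph of a map $V:\Gamma\to S$, and $V(-c)=-V(c)$.
\end{lem}

Having a compact graph, $V$ is continuous. Its image is therefore a connected subset of the circle $S$ which is invariant under $v\mapsto-v$. If it missed a vector $v$, it would miss $-v$, and would lie in one of the two arcs of $S\setminus\{\pm v\}$. This is impossible, since the symmetry exchanges these arcs. Thus $V$ is onto, and the lemma implies Proposition \ref{pole}.

\begin{proof}[Proof of Lemma \ref{odd}]
Fix $c\in\Gamma$. Choose $j_n\in\Z^2\setminus\{0\}$ with $\ell(j_n)-c(j_n)\leq n^{-2}$, and put $k_n=nj_n$ and $\ell_n=\ell(k_n)$. Then $\ell_n\to\infty$ and, by subadditivity,
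\[
\ell_n-c(k_n)\to0.
\]
Take a segment from $0$ to $k_n$. Let $v_n\in S$ be its initial velocity, and let $w_n\in S$ be its final velocity, translated to the origin. Passing to a subsequence, we assume that $v_n\to v$ and $w_n\to w$.

\emph{We have $(c,v)\in Z$.} For $k\in\Z^2$ and $0\leq t\leq\ell_n$,
\[
c(k_n)-c(k)\leq d(k,k_n)\leq d(k,\gamma_{v_n}(t))+\ell_n-t.
\]
Letting $n\to\infty$ gives \eqref{ray}.

\emph{If $(c,u)\in Z$, then $u=w$.} We apply \eqref{ray} to $u$, with $k=-k_n$ and $t=1$. Since $\gamma_{w_n}(-\ell_n)=-k_n$, we get for large $n$
\[
1+c(k_n)\leq d(-k_n,\gamma_u(1))\leq\ell_n-1+d(\gamma_{w_n}(-1),\gamma_u(1)).
\]
In the limit, $d(\gamma_w(-1),\gamma_u(1))\geq2$. The curve made of $\gamma_w|_{[-1,0]}$ and $\gamma_u|_{[0,1]}$ is thus minimizing. It has no corner, so $u=w$.

These two facts show that $Z$ is a graph, with $V(c)=v=w$. Finally, $\gamma_{-w_n}|_{[0,\ell_n]}$ is a segment from $0$ to $-k_n$, and $\ell_n-(-c)(-k_n)\to0$. The first step, applied to $-c$ and these segments, gives $(-c,-w)\in Z$. Hence $V(-c)=-V(c)$.
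\end{proof}

\section{The quadratic lower bound}\label{secbound}

We prove Proposition \ref{gap}. Fix $c\in\Gamma$ with $\delta:=\delta(c)>0$. We first find many lattice points at which $\ell-c$ is bounded.

\begin{lem}\label{loops}
For each large enough constant $C$, there are points $k_n\in\Z^2$, $n\geq1$, such that
\[
(3n-1)C\leq c(k_n)\leq\ell(k_n)\leq(3n+1)C.
\]
\end{lem}

\begin{proof}
Given $T>0$, choose $j\in\Z^2\setminus\{0\}$ with $\lambda:=c(j)/\ell(j)\geq1-1/T$. Joining translates of a segment from $0$ to $j$ end to end, we obtain a unit speed curve $\sigma:\R\to\R^2$ with $\sigma(t+\ell(j))=\sigma(t)+j$. The function $c(\sigma(t))-\lambda t$ is periodic, so it reaches its minimum at some $t_0$. The points $x=\sigma(t_0)$ and $y=\sigma(t_0+T)$ satisfy
\begin{equation}\label{pair}
d(x,y)\leq T,\qquad c(y-x)\geq\lambda T\geq T-1.
\end{equation}
Replace $x$ and $y$ by nearest lattice points $x'$ and $y'$, and put $k=y'-x'$. If $C$ is large enough, independently of $T$, then $T-C\leq c(k)\leq\ell(k)\leq T+C$. It remains to take $T=3Cn$.
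\end{proof}

Next, each passage of a segment near a new lattice point adds a definite amount to $\ell-c$.

\begin{lem}\label{visits}
Let $0<r\leq\delta/(4K)$. The number $p$ of lattice points within Euclidean distance $r$ of a segment from $0$ to $k\in\Z^2$ satisfies
\[
p\leq3+2\big(\ell(k)-c(k)\big)/\delta.
\]
\end{lem}

\begin{proof}
Call these points $j_1,\dots,j_p$, and choose points $x_i$ of the segment with $|x_i-j_i|\leq r$. We number them so that the $x_i$ are in order along the segment, and we put $x_0=j_0=0$ and $x_{p+1}=j_{p+1}=k$. At least $p-1$ of the differences $j_{i+1}-j_i$ are nonzero, hence
\[
c(k)+(p-1)\delta\leq\sum_{i=0}^pd(j_i,j_{i+1})
\leq\sum_{i=0}^p\Big(d(x_i,x_{i+1})+\frac\delta2\Big)
=\ell(k)+(p+1)\frac\delta2.\qedhere
\]
\end{proof}

We can now apply Proposition \ref{count} to the geodesic flow, with $\pi$ the footpoint map. Take $C\geq1$ and $k_n$ as in Lemma \ref{loops}, and put $r=\min(1,\delta)/(4K)$. Let $\gamma_n$ be a geodesic extending a segment from $0$ to $k_n$, and let $T_n=\ell(k_n)\in[n,4Cn]$. The numbers $\ell(k_n)$ are distinct, which gives (i). Condition (ii) holds because
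\[
|t-t'|=d(\gamma_n(t),\gamma_n(t'))\leq K|\gamma_n(t)-\gamma_n(t')|\qquad\text{for }t,t'\in[0,T_n].
\]
Lemma \ref{visits} gives (iii) with $m=3+4C/\delta$. This proves Proposition \ref{gap}, and completes the proof of Theorem \ref{main}. \qed

\section{The Tonelli case}\label{secton}

\subsection{Some facts from weak KAM theory, and the statement}

Let $H(q,p)$ be a Tonelli Hamiltonian on $T^*\T^2$, that is, a $C^2$ function which is superlinear in $p$ and has positive definite Hessian in $p$. Its Lagrangian $L$ satisfies
\begin{equation}\label{fenchel}
L(q,v)+H(q,p)\geq p\cdot v,\quad\text{with equality for }v=\partial_pH(q,p).
\end{equation}
Mather's function $\alpha(c)=\inf_{u\in C^\infty(\T^2)}\max_qH(q,c+du(q))$ is convex and superlinear. We call \emph{$c$-subsolution} a form $P=c+du$, with $u\in C^{1,1}(\T^2)$, such that $H(q,P(q))\leq\alpha(c)$ everywhere. The projected Aubry set $\mA(c)$ consists of the points at which equality holds for every $c$-subsolution. By strict convexity, all $c$-subsolutions agree on $\mA(c)$. Their common graph over $\mA(c)$ is the Aubry set $\mA^*(c)$. We use two classical properties, which hold in every dimension.

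\begin{pte}[\cite{Bernard,FS,Fathi,Mather}]\label{aubry}
For each $c$ there exists a $c$-subsolution. The set $\mA^*(c)$ is nonempty, compact and invariant. It is a Lipschitz graph over $\mA(c)$, with a constant which is uniform for $c$ in a compact set.
\end{pte}

\begin{pte}[Tonelli, Ma\~n\'e, see \cite{CI}]\label{free}
Let $e>\max_qH(q,0)$, and let $x\neq y$ in $\R^2$. The infimum of the action $\int_0^T(L(\gamma,\dot\gamma)+e)\,dt$, over all $T>0$ and all absolutely continuous curves $\gamma:[0,T]\to\R^2$ from $x$ to $y$, is reached by a trajectory of energy $e$.
\end{pte}

The following statement contains both formulations of \cite[Theorem 2]{BL}.

\begin{thm}[Bernard--Labrousse]\label{tonelli}
Let $e>\min\alpha$, and assume that the Hamiltonian flow on $\{H=e\}$ has $\hp<2$. Then the curve $\alpha^{-1}(e)$ contains no nontrivial line segment, and the sets $\mA^*(c)$, $c\in\alpha^{-1}(e)$, form a partition of $\{H=e\}$ into invariant Lipschitz graphs over $\T^2$.
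\end{thm}

Since $e>\min\alpha$, some smooth closed form has its graph in $\{H<e\}$. Translating the fibers by this form, we may assume that $H(q,0)\leq e-\kappa$ for some $\kappa>0$. Then $L+e\geq\kappa$. We also note that, if $\alpha(c)=e$ and $\sigma$ is the trajectory of a point of $\mA^*(c)$, the equality case of \eqref{fenchel} gives
\begin{equation}\label{calib}
\int_0^t\big(L(\sigma,\dot\sigma)+e\big)\,ds=c\big(\sigma(t)-\sigma(0)\big)+O(1),\qquad t\geq0.
\end{equation}

\subsection{The Aubry sets project onto the torus}

Suppose that $\mA(c)\neq\T^2$ for some $c\in\alpha^{-1}(e)$, say $0\notin\mA(c)$. We show that $\hp\geq2$.

Let $d(x,y)$ now denote the infimum in Property \ref{free}, with $d(x,x)=0$. We call segments the trajectories which reach it, and put $\ell(k)=d(0,k)$. The function $d$ is invariant under integer translations, satisfies the triangle inequality, and is additive along segments. For a suitable $K\geq1$, we have $d(x,y)\leq K|x-y|$ and, along each segment,
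\begin{equation}\label{speed}
\kappa(t'-t)\leq d(\gamma(t),\gamma(t'))\leq K(t'-t)\qquad\text{for }t\leq t',
\end{equation}
because the energy level is compact.

There is a $c$-subsolution $P$ with $H(0,P(0))<e$. Choose $0<\rho<1$ such that $H(q,P(q)+p)\leq e$ when $|q|,|p|\leq\rho$. By \eqref{fenchel}, the function $L(q,v)+e-P(q)\cdot v$ is nonnegative, and it is at least $\rho|v|$ when $|q|\leq\rho$. Integrating it along curves from $0$ to $k\in\Z^2\setminus\{0\}$, we get
\[
\ell(k)-c(k)\geq\delta:=\rho^2.
\]
The proof of Lemma \ref{visits}, which does not use the symmetry of $d$, now applies without change.

Lemma \ref{loops} holds as well. Indeed, the left side of \eqref{calib} takes every value $T>0$. This provides points $x,y$ with $d(x,y)\leq T$ and $c(y-x)\geq T-O(1)$ in place of \eqref{pair}, and we round them to lattice points as before.

Take $C\geq K$ in Lemma \ref{loops}, and put $r=\min(1,\kappa,\delta)/(4K)$. By \eqref{speed}, a segment from $0$ to $k_n$ has a duration $T_n\in[n,4Cn/\kappa]$ and satisfies condition (ii) of Proposition \ref{count}. The two lemmas give (i) and (iii). Hence $\hp\geq2$.

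\subsection{The partition of the energy level}

Under the hypothesis of Theorem \ref{tonelli}, we thus have $\mA(c)=\T^2$ for all $c\in\alpha^{-1}(e)$. So there is a unique $c$-subsolution $P_c$, it satisfies $H(q,P_c(q))=e$, and its graph is $\mA^*(c)$.

Let $c,c'\in\alpha^{-1}(e)$ and $b=(c+c')/2$, so that $\alpha(b)\leq e$. If $\alpha(b)=e$, then $(P_c+P_{c'})/2$ is a $b$-subsolution, hence has energy $e$ everywhere. Strict convexity gives $P_c=P_{c'}$, and so $c=c'$. In particular, $\alpha^{-1}(e)$ contains no nontrivial line segment.

Suppose that $\mA^*(c)$ and $\mA^*(c')$ have a common point, with trajectory $\sigma$. Then \eqref{calib} holds for $c$ and $c'$, and by averaging for $b$. On the other hand, \eqref{fenchel} applied to a $b$-subsolution gives
\[
\int_0^t\big(L(\sigma,\dot\sigma)+e\big)\,ds\geq b\big(\sigma(t)-\sigma(0)\big)+(e-\alpha(b))\,t+O(1).
\]
Thus $\alpha(b)=e$, and $c=c'$. The Aubry sets are therefore pairwise disjoint.

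We finish as in \cite{MS,BL}. The forms $P_c$ are bounded, and equi-Lipschitz by Property \ref{aubry}. If $c_n\to c$ in $\alpha^{-1}(e)$, every uniform limit of a subsequence of $P_{c_n}$ is a $c$-subsolution, hence equals $P_c$. For each $q$, the map $c\mapsto P_c(q)$ is thus a continuous injection from the circle $\alpha^{-1}(e)$ to the circle $\{p:H(q,p)=e\}$. Such a map is onto, so the Aubry sets cover $\{H=e\}$. \qed

\end{document}
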